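\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\oo}{\mathcal{O}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\wA}{\widehat{A}}
\newcommand{\dd}{\mathfrak{d}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Aut}{Aut}

\title{A short classification of surfaces with $p_g=q=2$, $K^2=6$\\
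and Albanese map of degree $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Penegini--Polizzi classification of
minimal surfaces of general type with $p_g=q=2$, $K^2=6$ and
Albanese map of degree $2$, and of the fact that they form three
irreducible connected components of the moduli space, of dimension
$4$, $4$, $3$. The branch curves correspond to the sets of four
points of $\PP^1$ invariant under the Klein four-group. The proof
also shows that all the canonical models are unobstructed, and it
corrects an assertion on the ampleness of the canonical class.
\end{abstract}

{\small
\noindent\textit{2020 Mathematics Subject Classification}: 14J29, 14J10.

\noindent\textit{Keywords}: Irregular surface, double cover, abelian
surface, moduli space.}

\setcounter{section}{-1}
\section{Introduction}

The Albanese image of a minimal surface of general type with
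$p_g=q=2$ is either a curve of genus $2$ or an abelian surface. The
first case is settled in \cite{Z03,Pe11}. In the second case only
partial results are available, for which see \cite{Pe13,AC22}. One
of them is the classification, by Penegini and Polizzi \cite{PP13},
of the surfaces with $K^2=6$ and Albanese map of degree $2$. Later
accounts \cite{Pe13,PP14,AC22} quote it from \cite{PP13}, and we know
of no other proof. The purpose of this paper is to give a simpler one.

The statements require some notation. Let $\mL$ be a polarization of
type $(1,2)$, not of product type, on an abelian surface $A$. We call
$\mL$ \emph{normalized} if the origin $o$ is a base point of $|\mL|$.
There is exactly one normalized bundle in the numerical class of
$\mL$, and it is symmetric (Proposition \ref{prop.pencil}); it is the
symmetric representative used throughout \cite{PP13}. Let
$\phi_2\colon A[2]\to\wA[2]$ be induced by $\phi_{\mL}\colon A\to\wA$.
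Its image has order $4$, and we put
$\im\phi_2^{\times}=\im\phi_2\setminus\{\oo_A\}$.

\begin{theoA}
Let $\mL$ be a normalized $(1,2)$-polarization on $A$, not of product
type, and let $\mQ\in\im\phi_2$. Then $|\mL^2\otimes\mQ|$ contains a
curve $D$ with an ordinary quadruple point at $o$ and only negligible
singularities elsewhere. For any such $D$ and any $\eta\neq\oo_A$ with
$\eta^2=\mQ$, consider the double cover of $A$ defined by $D$ and
$\mL\otimes\eta$. Its minimal desingularization $S$ is minimal of
general type, and has $p_g=q=2$, $K_S^2=6$ and Albanese map of
degree $2$.

All minimal surfaces of general type with these properties arise from
this construction.
\end{theoA}

The data $(A,\mL,\eta,D)$ can be recovered from $S$ (Remark
\ref{rem.data}). Following \cite{PP13}, where $\eta$ is written
$\mQ^{1/2}$, the surface $S$ is called
\begin{itemize}
\item of \emph{type $Ia$} if $\eta^2=\oo_A$ and $\eta\notin\im\phi_2$;
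\item of \emph{type $Ib$} if $\eta\in\im\phi_2^{\times}$;
\item of \emph{type $II$} if $\eta^2\in\im\phi_2^{\times}$.
\end{itemize}
Type $I$ means $Ia$ or $Ib$. We write
$\mM=\mM_{Ia}\sqcup\mM_{Ib}\sqcup\mM_{II}$ for the corresponding
subset of the moduli space $\mathfrak{M}$ of surfaces of general type.

\begin{theoB}
The sets $\mM_{Ia}$, $\mM_{Ib}$, $\mM_{II}$ have the following
properties.
\begin{itemize}
\item[$\boldsymbol{(i)}$] They are the connected components of $\mM$.
\item[$\boldsymbol{(ii)}$] Each is both a connected and an irreducible
component of $\mathfrak{M}$.
\item[$\boldsymbol{(iii)}$] Their dimensions are $4$, $4$, $3$. The
Kuranishi space of every canonical model in $\mM$ is smooth; in
particular they are normal and generically smooth.
\item[$\boldsymbol{(iv)}$] The general surface in each of them has
ample canonical class. A surface of type $II$ has ample canonical
class if and only if $D$ has exactly two irreducible components,
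which is the case whenever all members of $|\mL|$ are irreducible.
\end{itemize}
\end{theoB}

These are Theorems A and B of \cite{PP13}, with two differences. Part
$(iii)$ is stronger, since it covers singular canonical models. In
part $(iv)$, \cite{PP13} asserts that \emph{every} surface of type
$II$ has ample canonical class. This is false (Example \ref{ex.node}),
so we prove the exact criterion instead.

The proof in \cite{PP13} analyses the singular members of a pencil in
$|\mL^2|$ by the Zeuthen--Segre formula, and computes the cohomology of
symmetric powers of a Fourier--Mukai bundle. From this it describes
$|K_S|$ in each of the three cases, and then treats generic smoothness
and the separation of the components by distinct arguments.
Irreducibility rests on two monodromy computations, one with a
permutation group of degree $12$ and one, of degree $48$, left to the
reader. We replace these steps as follows.
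\begin{itemize}
\item After an isogeny of degree $4$, every possible branch curve
splits into four members of one pencil. The list of the branch curves,
their singularities and the sections of their normal bundles are then
read off from an action of $(\ZZ/2)^2$ on $\PP^1$.
\item A single bound on a tangent space, valid for all canonical
models, gives the smoothness, the dimensions and the separation of the
components. No description of $|K_S|$ is needed.
\item Two changes of basis in a lattice take the place of both
monodromy computations.
\end{itemize}

Several ingredients come from earlier work. Proposition
\ref{prop.pencil} goes back to Barth \cite{Ba87}, and the action of
$(\ZZ/2)^2$ on his pencil is also studied in \cite{PP10}. Passing to
the dual abelian surface is the method of Chen--Hacon \cite{CH06} and
Alessandro--Catanese \cite{AC22} for Albanese maps of degree at least
$3$. The paper \cite{AC22} is the closest to ours: it observes that
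the branch curve of a Chen--Hacon triple cover pulls back to four
members of the pencil. Our Proposition \ref{prop.curves} shows that
such a splitting is forced by the numerical class and the quadruple
point alone. Proposition \ref{prop.branch} and the computation of the
cohomology of $T_B$ in Proposition \ref{prop.tangent} follow
\cite{PP13}, as does the idea of bounding deformations by means of the
polarization. We include all these proofs, and assume no result of
\cite{PP10,PP13,AC22}.

Section \ref{sec.abelian} classifies the branch curves. Theorem A is
proved in Section \ref{sec.surfaces} and Theorem B in Section
\ref{sec.moduli}. The Appendix contains the lattice argument.

\bigskip
\textbf{Notation and conventions.} The ground field is $\CC$, and
$\equiv$ denotes numerical equivalence. We write $L$ for a divisor of
the line bundle $\mL$. A curve singularity is \emph{negligible} if the
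double cover branched along the curve has a rational double point over
it. All double points of reduced curves are negligible.

Let $A=V/\Lambda$ carry a polarization $\mL$ of type $(1,2)$, so that
$L^2=4$ and $h^0(\mL)=2$. Let $\langle\,,\rangle$ be its alternating
form and $\Lambda^{\vee}\subset V$ the dual lattice. A \emph{symplectic
basis} $(\lambda_1,\lambda_2,\mu_1,\mu_2)$ of $\Lambda$ has
$\langle\lambda_1,\mu_1\rangle=1$, $\langle\lambda_2,\mu_2\rangle=2$,
the other pairs being orthogonal. Identifying
$\wA=\mathrm{Pic}^0(A)$ with the group of unitary characters of
$\Lambda$, we have \cite[Chapter 2]{BL04}
\[
\phi_{\mL}(v)=e^{2\pi i\langle v,\,\cdot\,\rangle},\qquad
K(\mL):=\ker\phi_{\mL}=\Lambda^{\vee}/\Lambda\cong(\ZZ/2)^2 .
\]
The polarization is \emph{of product type} if $(A,\mL)$ is the product
of two elliptic curves with line bundles of degrees $1$ and $2$. This
happens if and only if $|L|$ has a fixed component
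\cite[Lemma 10.1.1]{BL04}.

\section{Curves on $(1,2)$-polarized abelian surfaces}\label{sec.abelian}

Throughout this section $\mL$ is a $(1,2)$-polarization on $A$, not of
product type.

\begin{proposition}\label{prop.pencil}
The pencil $|L|$ has the following properties.
\begin{itemize}
\item[$\boldsymbol{(i)}$] Its base scheme is a reduced $K(\mL)$-orbit.
Exactly one line bundle numerically equivalent to $\mL$ is normalized.
\item[$\boldsymbol{(ii)}$] Its members are connected, reduced and
smooth at the base points, and have at worst double points.
\item[$\boldsymbol{(iii)}$] The group $K(\mL)$ acts faithfully on it.
\item[$\boldsymbol{(iv)}$] If $\mL$ is normalized, then $\mL$ and all
members of $|L|$ are symmetric.
\end{itemize}
\end{proposition}

\begin{proof}
$(i)$ The base scheme has length $L^2=4$ and is invariant under the
free action of $K(\mL)$, so it is a reduced orbit. The bundles
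numerically equivalent to $\mL$ are its translates $t_x^*\mL$. Such a
bundle is normalized if and only if $x$ is a base point of $|L|$, and
the four base points give the same bundle.

$(ii)$ By $(i)$, the members of $|L|$ are smooth at each base point,
with pairwise distinct tangents. A member $\Gamma$ is ample, hence
connected. Each of its components meets the other members, necessarily
at a base point, so $\Gamma$ is reduced. Let $g_1,\dots,g_r$ be the
geometric genera of the components; they are positive, as $A$ contains
no rational curve. Since $\chi(\oo_\Gamma)=-2$, the sum of the
$\delta$-invariants of the singular points is
\begin{equation}\label{eq.delta}
\delta(\Gamma)=2-\sum(g_i-1)\le 2 .
\end{equation}
A point of multiplicity at least $3$ would contribute at least $3$.

$(iii)$ If a non-zero $x\in K(\mL)$ acted trivially, the pencil would
descend to a pencil of curves of self-intersection $2$ on
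$A/\{o,x\}$. But such curves have $h^0=1$.

$(iv)$ The bundle $(-1)^*\mL$ is normalized, hence isomorphic to $\mL$.
So $\Gamma$ and $(-1)^*\Gamma$ are members of $|L|$ with the same
tangent at $o$, and they coincide.
\end{proof}

From now on $\mL$ is normalized. Consider the sublattice
$\Lambda'=2\Lambda^{\vee}\subset\Lambda$, with basis
$2\lambda_1,\lambda_2,2\mu_1,\mu_2$, and the isogeny
\[
\psi\colon A'=V/\Lambda'\longrightarrow A,\qquad
G:=\ker\psi=\Lambda/\Lambda'\cong(\ZZ/2)^2 .
\]
On $\Lambda'$ the form $\frac12\langle\,,\rangle$ is integral of type
$(1,2)$, with dual lattice $\Lambda$. Thus it defines a polarization
$\mL'$ on $A'$ with $\psi^*L\equiv 2L'$ and $K(\mL')=G$. This is not of
product type, because an orthogonal splitting of $\Lambda^{\vee}$ along
two complex lines induces one of $\Lambda$. We take $\mL'$ normalized,
so that the base locus of $|L'|$ is $G$. Moreover $\phi_{\mL}(v)$ is
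trivial on $\Lambda'$ if and only if $2v\in\Lambda$, that is,
\begin{equation}\label{eq.kernel}
\ker\big(\psi^*\colon\wA\to\mathrm{Pic}^0(A')\big)=\im\phi_2 .
\end{equation}

Let $\sigma\colon B\to A$ be the blow-up at $o$, with exceptional curve
$E$, and let $B'$ be the blow-up of $A'$ at the four points of $G$. We
obtain a diagram
\[
\begin{CD}
\PP^1=|L'| @<{f}<< B' @>{\pi}>> B\\
@. @VVV @VV{\sigma}V\\
@. A' @>{\psi}>> A
\end{CD}
\]
where $\pi$ is an \'etale $G$-cover and $f$ is $G$-equivariant. The
fibres $F$ of $f$ are isomorphic to the members of $|L'|$, the four
components of $\pi^*E$ are sections of $f$, and
\begin{equation}\label{eq.F}
\pi^*(\sigma^*L-2E)\equiv 2F .
\end{equation}

Let $\dd$ be a $G$-invariant effective divisor of degree $2n$ on
$\PP^1$. Then $f^*\dd=\pi^*\widetilde C_{\dd}$ for a unique divisor
$\widetilde C_{\dd}$ on $B$. It does not contain $E$, and
$\widetilde C_{\dd}\equiv n(\sigma^*L-2E)$ by \eqref{eq.F}. Hence it is
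the strict transform of a divisor $C_{\dd}\equiv nL$ with multiplicity
$2n$ at $o$.

\begin{proposition}\label{prop.curves}
Every effective divisor $C\equiv 2L$ with multiplicity at least $4$ at
$o$ equals $C_{\dd}$ for a unique $G$-invariant effective divisor $\dd$
of degree $4$. It is reduced if and only if $\dd$ is. In that case $o$
is an ordinary quadruple point of $C$, and all other singularities of
$C$ are double points.
\end{proposition}

\begin{proof}
The divisor $\pi^*(\sigma^*C-4E)$ is effective, $G$-invariant and
numerically equivalent to $4F$. So it is contained in fibres of $f$ and
has self-intersection $0$. By Zariski's lemma \cite[III.8.2]{BHPV} it
is a rational combination of full fibres. The fibres being reduced, it
equals $f^*\dd$ for a unique $\dd$, which is invariant of degree $4$.
Since $\pi$ is \'etale, $\widetilde C_{\dd}$ is locally isomorphic to
$f^*\dd$, and it cuts on $E$ a divisor isomorphic to $\dd$. The
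remaining claims now follow from Proposition \ref{prop.pencil}$(ii)$.
\end{proof}

The group $G$ acts faithfully on $\PP^1$, so its point stabilizers are
cyclic. Therefore the pairs of fixed points of its three involutions
are three distinct orbits $\dd_1,\dd_2,\dd_3$, and all other orbits are
free. Put $N_i=C_{\dd_i}\equiv L$, and let $\{i,j,k\}=\{1,2,3\}$. The
invariant effective divisors of degree $4$ are
\begin{itemize}
\item the fibres of $\PP^1\to\PP^1/G$, namely the free orbits and the
three divisors $2\dd_i$;
\item the three divisors $\dd_j+\dd_k$.
\end{itemize}

\begin{corollary}\label{cor.systems}
The linear systems $|\mL^2\otimes\mQ\otimes\mI_o^4|$, for $\mQ\in\wA$,
are as follows.
\begin{itemize}
\item[$\boldsymbol{(i)}$] For $\mQ=\oo_A$ the system is a pencil. Its
non-reduced members are $2N_1,2N_2,2N_3$, and its general member is
smooth away from $o$.
\item[$\boldsymbol{(ii)}$] For $\mQ\in\im\phi_2^{\times}$ it consists
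of a single reduced curve, of the form $N_j+N_k$.
\item[$\boldsymbol{(iii)}$] For $\mQ\notin\im\phi_2$ it is empty.
\end{itemize}
\end{corollary}

\begin{proof}
The fibres of $B=B'/G\to\PP^1/G\cong\PP^1$ map to a linear pencil
$\mathfrak{P}$ on $A$, which contains the $2N_i$ and whose general
member is smooth away from $o$. By Proposition \ref{prop.curves}, the
union of all our systems consists of $\mathfrak{P}$ and of the three
curves $N_j+N_k$. It remains to find their line bundles.

The curve $N_i$ is the image of a member of $|L'|$, so it is symmetric.
Thus $\oo_A(N_i)\otimes\mL^{-1}$ is a symmetric element of $\wA$, that
is, a $2$-torsion element. Hence $\mathfrak{P}\subset|\mL^2|$, and
$N_j+N_k\in|\mL^2\otimes\mQ_i|$ with $\mQ_i=\oo_A(N_j-N_k)$. As $\dd_j$
and $\dd_k$ are linearly equivalent, $\psi^*\mQ_i$ is trivial, so
$\mQ_i\in\im\phi_2$ by \eqref{eq.kernel}.

A pencil in $|\mL^2\otimes\mQ_i\otimes\mI_o^4|$ through $N_j+N_k$ would
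have infinitely many members outside $\mathfrak{P}$, which is
impossible. So $N_j+N_k$ is the only member of this system. It follows
that $\oo_A,\mQ_1,\mQ_2,\mQ_3$ are distinct, and so they exhaust
$\im\phi_2$.
\end{proof}

\begin{corollary}\label{cor.normal}
Let $D\in|\mL^2\otimes\mQ\otimes\mI_o^4|$ be reduced, with strict
transform $D_B\subset B$.
\begin{itemize}
\item[$\boldsymbol{(i)}$] $h^0(\oo_{D_B}(D_B))$ equals $1$ if
$\mQ=\oo_A$, and $0$ otherwise.
\item[$\boldsymbol{(ii)}$] If $D=N_j+N_k$, then $D_B$ is smooth if and
only if $N_j$ and $N_k$ are irreducible.
\end{itemize}
\end{corollary}

\begin{proof}
$(i)$ Write $D=C_{\dd}$. The fibres of $f$ are reduced and connected, so
\[
H^0(\oo_{D_B}(D_B))=H^0(\oo_{f^*\dd}(f^*\dd))^G
=\Big(\bigoplus_{t\in\dd}T_t\PP^1\Big)^G .
\]
A free orbit contributes $1$ to the dimension. An orbit $\dd_j$
contributes $0$, because the stabilizer of $t\in\dd_j$ acts on
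$T_t\PP^1$ by $-1$.

$(ii)$ The strict transforms of $N_j$ and $N_k$ are disjoint. That of
$N_j$ is the quotient of a curve $\Gamma\in|L'|$ by a free involution.
If $\Gamma$ is smooth, then it is irreducible, and so is $N_j$. If
$\Gamma$ is singular, then it has at least two singular points, so by
\eqref{eq.delta} all its components are elliptic curves. The same then
holds for $N_j$, which is reducible because $N_j^2=4\neq0$.
\end{proof}

\section{The surfaces and their Albanese double covers}\label{sec.surfaces}

Let $S$ be a minimal surface of general type with $p_g=q=2$, $K_S^2=6$
and Albanese map $\alpha\colon S\to A$ of degree $2$. The Stein
factorization of $\alpha$ is a normal double cover of $A$. It is
therefore given by a line bundle $\mL_A$ and a reduced divisor
$D\in|\mL_A^2|$.

\begin{proposition}\label{prop.branch}
The bundle $\mL_A$ is a $(1,2)$-polarization, not of product type, and
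$D$ has a point of multiplicity at least $4$.
\end{proposition}

\begin{proof}
We use the canonical resolution \cite[III.7 and V.22]{BHPV}. It is a
smooth double cover $\bar\beta\colon\bar S\to\bar B$, where
$\tau\colon\bar B\to A$ blows up singular points $x_i$ of the
successive branch curves. Let $2m_i$ or $2m_i+1$ be the multiplicity at
$x_i$, so $m_i\ge1$, and let $E_i\subset\bar B$ be the total transform
of $x_i$. Then
\[
K_{\bar S}=\bar\beta^*\Big(\tau^*L_A-\sum(m_i-1)E_i\Big),\qquad
2=2\chi(\oo_{\bar S})=L_A^2-\sum m_i(m_i-1).
\]
So $L_A^2>0$, and $L_A$ is ample because $2L_A$ is effective. Moreover
\[
6\ge K_{\bar S}^2=2L_A^2-2\sum(m_i-1)^2=4+2\sum(m_i-1).
\]
If all $m_i$ were $1$, then $K_{\bar S}$ would be nef and $K_S^2=4$.
Hence $m_n=2$ for one index $n$, and $m_i=1$ for the others. This gives
$L_A^2=4$ and $K_{\bar S}^2=6$, so $\bar S=S$.

If $x_n$ lay on the exceptional curve of an earlier blow-up, the strict
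transform $C\subset\bar B$ of that curve would satisfy
$K_S\cdot\bar\beta^*C=-2E_nC<0$, whereas $K_S$ is nef. So $x_n$ is a
point of $A$, and $D$ has multiplicity at least $4$ there.

If $\mL_A$ were of product type, there would be an elliptic curve $C$
through $x_n$ with $DC=(D-C)C=2$. Comparing with the multiplicities at
$x_n$, we find that $C$ is contained in $D$, and then in $D-C$. This is
impossible, since $D$ is reduced.
\end{proof}

In the other direction, let $\mL$ be a normalized $(1,2)$-polarization
on $A$, not of product type, let $\eta\in\wA$, and let
$D\in|\mL^2\otimes\eta^2\otimes\mI_o^4|$ be reduced. Put
\[
\mL_B=\sigma^*(\mL\otimes\eta)\otimes\oo_B(-2E),\qquad
D_B=\sigma^*D-4E\in|\mL_B^2| .
\]
Let $\beta\colon X\to B$ be the double cover defined by $\mL_B$ and
$D_B$, and let $S$ be the minimal resolution of $X$.

\begin{proposition}\label{prop.invariants}
The surface $S$ is minimal of general type, with canonical model $X$
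and $K_S^2=6$. It is the minimal desingularization of the double cover
of $A$ defined by $\mL\otimes\eta$ and $D$. If $\eta=\oo_A$, then
$p_g=q=3$. Otherwise $p_g=q=2$, and $S\to A$ is the Albanese map.
\end{proposition}

\begin{proof}
By Proposition \ref{prop.curves}, $X$ has at worst rational double
points. We have $K_X\equiv\beta^*(\sigma^*L-E)$, so $K_X^2=6$. The
class $\sigma^*L-2E$ is nef by \eqref{eq.F} and is positive on $E$,
while $\sigma^*L$ is nef and is positive on all other curves. Their sum
is $2(\sigma^*L-E)$, so $K_X$ is ample by Nakai's criterion. Thus $X$
is a canonical model and $S$ contains no $(-1)$-curve, which proves the
first two assertions.

From $\beta_*\oo_X=\oo_B\oplus\mL_B^{-1}$ we get
\[
\chi(\oo_S)=\tfrac12L_B(L_B+E)=1,\qquad
p_g(S)=1+h^0(\mL\otimes\eta\otimes\mI_o).
\]
The last term is $2$ if $\mL\otimes\eta$ is normalized, that is if
$\eta=\oo_A$, and is $1$ otherwise. In the latter case $q=2$, and the
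degree $2$ map $S\to A$ factors through an isogeny
$\mathrm{Alb}(S)\to A$. As $S$ is not birational to an abelian surface,
this isogeny has degree $1$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The curve $D$ exists by Corollary \ref{cor.systems} and Proposition
\ref{prop.curves}, and $S$ has the stated properties by Proposition
\ref{prop.invariants}.

Conversely, given $S$, place the origin of $A$ at the point found in
Proposition \ref{prop.branch}, and write $\mL_A=\mL\otimes\eta$ with
$\mL$ normalized and $\eta\in\wA$. Then $\eta^2\in\im\phi_2$ by
Corollary \ref{cor.systems}, and $D$ has the required singularities by
Proposition \ref{prop.curves}. By uniqueness of the minimal model, $S$
is the surface of Proposition \ref{prop.invariants}, and
$\eta\neq\oo_A$ because $p_g=2$.
\end{proof}

\begin{remark}\label{rem.data}
The surface $S$ determines $(A,\mL,\eta,D)$ up to isomorphism. Indeed,
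the Albanese map determines $D$ and $\mL\otimes\eta$, the origin is the
only quadruple point of $D$, and $\mL$ is the only normalized bundle in
its class. In particular the three types are mutually exclusive.
\end{remark}

\begin{example}\label{ex.node}
Let $C_1,C_2$ be elliptic curves with points $a_1,a_2$ of order $2$,
and let $A$ be the quotient of $C_1\times C_2$ by the subgroup generated
by $(a_1,a_2)$. Both factors embed in $A$, where they meet transversally
at $o$ and at one other point $e$. So $C_1+C_2$ is a polarization of
type $(1,2)$. It is not of product type: an elliptic curve of degree
$1$ would have intersection $0$ with $C_1$ or $C_2$, hence would be a
translate of that curve, and would have degree $2$.

The divisor $2(C_1+C_2)$ is non-reduced and has multiplicity $4$ at
$o$, so $C_1+C_2=N_j$ for some $j$ by Corollary \ref{cor.systems}. Then
$D=N_j+N_k$ has a node at $e$. The surfaces of type $II$ branched over
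$D$ contain a $(-2)$-curve, so their canonical class is not ample.
\end{example}

\section{The moduli space}\label{sec.moduli}

We regard $\mathfrak{M}$ as Gieseker's moduli space of canonical
models, with the classical topology, and we use two standard facts
about it, see \cite{Ca13}. First, the germ of $\mathfrak{M}$ at $[X]$ is
the quotient of the Kuranishi space $\Def(X)$ by the finite group
$\Aut(X)$, and the tangent space of $\Def(X)$ is
$\Ext^1(\Omega^1_X,\oo_X)$. Second, minimal surfaces in the same
connected component of $\mathfrak{M}$ are orientedly diffeomorphic.

Set $d=4$ for surfaces of type $I$, and $d=3$ for surfaces of type $II$.

\begin{proposition}\label{prop.tangent}
For every $[X]\in\mM$ we have $\dim\Ext^1(\Omega^1_X,\oo_X)\le d$.
\end{proposition}

\begin{proof}
Let $s$ be an equation of $D_B$, and put $\mN=\oo_{D_B}(D_B)$. The
surface $X$ is the hypersurface $z^2=s$ in the total space $W$ of
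$\mL_B$. So $\Ext^{\bullet}(\Omega_X^1,\oo_X)$ is the hypercohomology
of the complex
\[
T_W|_X\longrightarrow\beta^*\mL_B^2,\qquad v\longmapsto v(z^2-s),
\]
placed in degrees $0$ and $1$. On the subbundle $\beta^*\mL_B$ of
vertical vectors this map is multiplication by $2z$. That is injective
with cokernel $\mN$, once we identify $X\cap\{z=0\}$ with $D_B$. Hence
the complex is quasi-isomorphic to $\beta^*T_B\to\mN$, and there is an
exact sequence
\[
H^0(\mN)\longrightarrow\Ext^1(\Omega^1_X,\oo_X)\longrightarrow
H^1(T_B)\oplus H^1(T_B\otimes\mL_B^{-1})
\stackrel{\rho}{\longrightarrow}H^1(\mN).
\]
By Corollary \ref{cor.normal} we have $h^0(\mN)=d-3$. It is therefore
enough to show that the source of $\rho$ has dimension $4$ and that
$\rho\neq0$.

Consider the sequence
\[
0\longrightarrow T_B\longrightarrow\sigma^*T_A\cong\oo_B^{\oplus2}
\longrightarrow\oo_E(1)\longrightarrow0 .
\]
The map $H^0(\sigma^*T_A)\to H^0(\oo_E(1))$ is bijective, so $d\sigma$
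identifies $H^1(T_B)$ with $H^1(T_A)\cong\CC^4$. After tensoring with
$\mL_B^{-1}$ the last sheaf becomes $\oo_E(-1)$, so
$h^1(T_B\otimes\mL_B^{-1})=2h^1(\mL_B^{-1})=2(q(S)-q(B))=0$.

For an effective divisor $C$ on $B$ with local equations $s_a$, let
$\rho_C\colon H^1(T_B)\to H^1(\oo_C(C))$ be induced by
$v\mapsto v(s_a)/s_a$. Thus $\rho=-\rho_{D_B}$. If $\xi$ is represented
by the cocycle $(\xi_{ab})$, then $\rho_C(\xi)$ lifts to the cochain
$\xi_{ab}(s_a)/s_a$ of $\oo_B(C)$, whose coboundary is
$\xi_{bc}(\log(s_b/s_a))$. Up to a non-zero constant, this represents
the contraction $\xi\cdot c_1(C)\in H^2(\oo_B)$ of $\xi$ with
$c_1(C)\in H^1(\Omega^1_B)$. We recover the classical fact
(cf.\ \cite[Section 3.3]{Se06}) that
\[
\rho_C(\xi)=0\quad\Longrightarrow\quad\xi\cdot c_1(C)=0 .
\]
Now $\rho_E=0$, because $H^1(\oo_E(E))=0$. Suppose that also
$\rho_{D_B}=0$. Since $D_B+4E=\sigma^*D$, we get $\xi\cdot c_1(D)=0$
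for all $\xi\in H^1(T_A)$. By Serre duality on $A$ this means
$c_1(D)=0$, which is absurd.
\end{proof}

\begin{proposition}\label{prop.family}
For each of the three types there are a connected complex manifold $T$
of dimension $d$ and a map $T\to\mathfrak{M}$ with countable fibres,
locally induced by flat families of canonical models, whose image is
the set of all surfaces of that type.
\end{proposition}

\begin{proof}
For $Z$ in the Siegel upper half-space $\mathfrak{H}_2$, let $A_Z$ be
the quotient of $\CC^2$ by the lattice spanned by the columns
$\lambda_1,\lambda_2,\mu_1,\mu_2$ of $(Z,\,\mathrm{diag}(1,2))$. In
this way $\mathfrak{H}_2$ parametrizes bijectively the
$(1,2)$-polarized abelian surfaces with a symplectic basis
\cite[Section 8.1]{BL04}. The two theta functions
\[
\theta_b(v,Z)=\sum_{n\in\ZZ^2+(\frac12,\,b)}
\exp\big(\pi i\,({}^tnZn+2\,{}^tnv+n_1)\big),\qquad b=0,\ \tfrac12,
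\]
have the same factor of automorphy. They form a basis of sections of a
line bundle $\mL_Z$, which represents the polarization and depends
holomorphically on $Z$. The product polarizations occur where
$\{\theta_0=\theta_{1/2}=0\}\subset A_Z$ has dimension $1$. They form a
proper closed analytic subset of $\mathfrak{H}_2$, so its complement $U$
is connected. Both functions are odd in $v$, so $\mL_Z$ is normalized
for $Z\in U$.

Let $\nu=\lambda_2$, $2\lambda_1$ or $\lambda_1$ according as the type
is $Ia$, $Ib$ or $II$, and put $\eta_Z=\phi_{\mL_Z}(\nu/4)$. As a
character of the lattice, $\eta_Z$ does not depend on $Z$. Define
\[
T=\big\{(Z,D)\ :\ Z\in U,\quad
D\in|\mL_Z^2\otimes\eta_Z^2\otimes\mI_o^4|\ \text{ reduced}\big\}.
\]
By Corollary \ref{cor.systems} these linear systems have constant
dimension $d-3$, so by Grauert's base change theorem they form a
$\PP^{d-3}$-bundle over $U$. The set $T$ is open in this bundle and
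omits finitely many points of each fibre (none if $d=3$). So it is a
connected manifold of dimension $d$.

Locally on $T$ we can choose an equation of $D$ holomorphically, and
the double covers $X\to B$ then form a flat family. By Theorem A and
Proposition \ref{prop.lattice} in the Appendix, we obtain exactly the
surfaces of the given type. By Remark \ref{rem.data}, a point of $T$ is
determined by $X$ together with a symplectic basis for its Albanese
surface, and there are only countably many such bases.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $X$ correspond to $t\in T$. By Proposition \ref{prop.tangent},
$\Def(X)$ is a closed analytic subspace of $(\CC^d,0)$. Our family
induces a holomorphic map
\[
h\colon(T,t)\longrightarrow\Def(X)\subset(\CC^d,0).
\]
The analytic set $h^{-1}(0)$ is countable, so $t$ is an isolated point
of it. A holomorphic map between manifolds of the same dimension is
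open near an isolated point of a fibre. Hence the image of $h$ contains
a neighbourhood of $0$ in $\CC^d$. It follows that
$\Def(X)=(\CC^d,0)$, and that all small deformations of $X$ lie in
$\mM$ and have the same type as $X$.

So each of $\mM_{Ia}$, $\mM_{Ib}$, $\mM_{II}$ is open in
$\mathfrak{M}$, and is locally the quotient of a $d$-dimensional
manifold by a finite group. Each is connected, being the image of the
corresponding $T$. This proves $(i)$ and $(iii)$.

A surface with $q=2$ has Albanese map of degree $2$ if and only if the
image of $\bigwedge^4H^1(S,\ZZ)$ in $H^4(S,\ZZ)$ has index $2$. This is
a topological condition (cf.\ \cite{Ca91}), so $\mM$ is a union of
connected components of $\mathfrak{M}$. As a connected normal variety
is irreducible, $(ii)$ follows.

Finally, $K_S$ is ample if and only if $X$ is smooth, that is, if and
only if $D_B$ is smooth. This is a Zariski open condition on
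$\mathfrak{M}$. For type $I$ it holds when $D$ is general in its pencil,
by Corollary \ref{cor.systems}. For type $II$ it holds if and only if
$N_j$ and $N_k$ are irreducible, by Corollary \ref{cor.normal}. These
curves are translates of members of $|L|$. So they are irreducible
whenever all members of $|L|$ are, for instance when $A$ has Picard
number $1$. This proves $(iv)$.
\end{proof}

\section*{Appendix. A normal form for the line bundle $\eta$}

\begin{proposition}\label{prop.lattice}
Let $(A,\mL)$ be a $(1,2)$-polarized abelian surface, and let
$\eta\in\wA$ be non-trivial with $\eta^2\in\im\phi_2$. Then, for a
suitable symplectic basis, $\eta=\phi_{\mL}(\nu/4)$ with
$\nu=\lambda_2$, $2\lambda_1$ or $\lambda_1$. These three cases give
the types $Ia$, $Ib$ and $II$, respectively.
\end{proposition}

\begin{proof}
Write $\eta=\phi_{\mL}(\nu/4)$ with $\nu\in V$. Since
$\Lambda^{\vee}\subset\frac12\Lambda$, the condition
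$\eta^2\in\im\phi_2$ means $\nu\in\Lambda$. The vector $\nu$ matters
only modulo $4\Lambda^{\vee}$, which is spanned by
$4\lambda_1,2\lambda_2,4\mu_1,2\mu_2$.

Acting by $\mathrm{SL}_2(\ZZ)$ on each of the pairs $(\lambda_1,\mu_1)$
and $(\lambda_2,\mu_2)$, we may assume $\nu=a\lambda_1+b\lambda_2$.
After reducing, and changing the signs of $\lambda_1$ and $\mu_1$ if
necessary, we have $a\in\{0,1,2\}$ and $b\in\{0,1\}$, not both zero.
Besides the three vectors of the statement, this leaves
$\lambda_1+\lambda_2$ and $2\lambda_1+\lambda_2$. They are,
respectively, the first and the second vector of the symplectic bases
\[
(\lambda_1+\lambda_2,\ \lambda_2,\ \mu_1,\ \mu_2-2\mu_1)
\qquad\text{and}\qquad
(\lambda_1,\ 2\lambda_1+\lambda_2,\ \mu_1-\mu_2,\ \mu_2).
\]
The types are as stated, because $\eta^2=\oo_A$ if and only if
$\nu\in2\Lambda^{\vee}$, and $\eta\in\im\phi_2$ if and only if
$\nu\in2\Lambda$.
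\end{proof}

\end{document}
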